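\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\bG}{\overline{G}}
\newcommand{\range}{\left\lfloor \frac{n+1}{N+1}\right\rfloor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Homological vanishing for mapping class groups and automorphism groups of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
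We show that the homology of $\Aut(F_n)$ and of the mapping class group $\Gamma_{n,1}$ with coefficients in a tensor power vanishes in a range of degrees linear in $n$, as soon as the coinvariants vanish in a single rank. We obtain the same range for $\Out(F_n)$ and for closed surfaces. This answers a question of Ellenberg and Shusterman. The results follow from a criterion that applies to arbitrary modules, and which also constrains the homology of every normal subgroup of finite index.
\end{abstract}

\section{Introduction}

Ellenberg and Shusterman \cite[Theorem 1.1.1]{ES} proved a vanishing theorem for the homology of the braid groups $B_n$ with coefficients in the tensor powers of a braided vector space $V$. If $H_0(B_n,V^{\otimes n})$ is zero for all large $n$, then $H_i(B_n,V^{\otimes n})$ is zero in a range of degrees that grows linearly with $n$. In the introduction to their paper they ask whether there is an analogue for automorphism groups of free groups, or for mapping class groups of closed orientable surfaces. We prove such an analogue for both.

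Interest in the groups $H_i(B_n,V^{\otimes n})$ comes largely from arithmetic. They include the homology of Hurwitz spaces \cite{EVW,ETW}, and a linear vanishing range gives a power saving in the corresponding sum over a function field. The strongest general result for braid groups is due to Ma \cite{Ma}. He shows that $H_0(B_N,V^{\otimes N})=0$, for one value of $N$, implies $H_i(B_n,V^{\otimes n})=0$ for $i<\lfloor (n+1)/(N+1)\rfloor$. He also extrapolates from vanishing in higher degrees.

For mapping class groups and automorphism groups of free groups, the classical stability theorems concern constant coefficients \cite{Harer,HV} and polynomial coefficient systems \cite{Iv93,RWW}. Miller, Patzt, Petersen and Randal-Williams \cite{MPPRW} obtain ranges that are uniform over irreducible algebraic representations. Tensor powers $V^{\otimes n}$ have exponential dimension and lie outside these classes. The question of Ellenberg and Shusterman also has a structural difficulty. The groups $B_n$ come with products $B_a\times B_b\to B_{a+b}$, which turn the homology into an algebra. Mapping class groups of closed surfaces have no such products.

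We therefore replace the tensor structure by a condition that makes sense for a single module over a single group. Let $G_n$ be $\Aut(F_n)$ or the mapping class group $\Gamma_{n,1}$ of a surface of genus $n$ with one boundary component. Let $\bG_n$ be the quotient $\Out(F_n)$ or $\Gamma_n$, respectively. For $kN\le n$ the group $G_n$ contains a product $G_N^k$, acting on $k$ disjoint sets of generators or on $k$ disjoint subsurfaces. Our main result, Theorem \ref{thm:closed}, says that for any module $M$ over $G=G_n$ or $G=\bG_n$, and any $d\ge0$,
\[
H_i(G_N^k,M)=0 \ \text{ for all $k$ and all } i<k-d
\quad\Longrightarrow\quad
H_i(G,M)=0\ \text{ for } i<\range-d .
\]

Tensor powers satisfy the hypothesis by the K\"unneth formula. We conclude in Theorem \ref{thm:tensor} that, over any commutative ring, $H_0(G_N,V^{\otimes N})=0$ implies $H_i(G_n,V^{\otimes n})=0$ for $i<\lfloor (n+1)/(N+1)\rfloor$. This is the range that Ma obtains for braid groups. It also holds for $\bG_n$, with coefficients in any direct summand of $V^{\otimes n}$ on which $\bG_n$ acts.

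The criterion applies to many modules that are not related to tensor powers. A finite dimensional module satisfies it whenever its restriction to $G_N^{d+1}$ has no trivial composition factor. This has a consequence for every normal subgroup $\Lambda$ of finite index in $G$. By Theorem \ref{thm:finiteindex}, each irreducible representation of $G/\Lambda$ that occurs in $H_i(\Lambda,\C)$ has a nonzero vector fixed by $G_N$, whenever $(i+1)(N+1)\le n+1$. No congruence property of $\Lambda$ is needed.

The geometric input is the connectivity of splitting complexes. It is due to Hepworth \cite{Hep} for $\Aut(F_n)$, and to Galatius, Kupers and Randal-Williams \cite{GKRW} for $\Gamma_{n,1}$. Those papers use it to prove homological stability, and related bar complex arguments for tensor powers appear in \cite{RW}. Our induction is modelled on Ma's filtration of the bar complex of a quantum shuffle algebra. The difference is that we decompose the trivial module and leave the coefficients arbitrary. The class of admissible coefficients is then closed under tensoring with the first homology of the surface or free group, and this is what lets us reach $\bG_n$.

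The paper is organized as follows. In Section \ref{sec:prelim}, we recall splitting complexes and fix notation. In Section \ref{sec:vanishing}, we prove the criterion for $G_n$, and in Section \ref{sec:closed} we extend it to $\bG_n$. In Section \ref{sec:tensor}, we treat tensor powers and give examples. In Section \ref{sec:finite}, we consider finite dimensional modules and subgroups of finite index. In Section \ref{sec:remarks}, we discuss the limits of the results.

\section{Preliminaries}\label{sec:prelim}

\subsection{Multiplicative families}

A \emph{multiplicative family} is a sequence of groups $(G_n)_{n\ge0}$ with $G_0=1$, together with injective homomorphisms $G_a\times G_b\to G_{a+b}$ that are associative and unital. A subset $I=\{i_1<\dots<i_r\}$ of $\{1,\dots,n-1\}$ determines the subgroup
\[
G_I=G_{i_1}\times G_{i_2-i_1}\times\dots\times G_{n-i_r}\subseteq G_n .
\]
Thus $G_\emptyset=G_n$, and $G_I\subseteq G_J$ when $J\subseteq I$.

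\begin{defn}
A \emph{block subgroup} of $G_n$ is the product $L=G_{m_1}\times\dots\times G_{m_k}$ of some of the factors of some $G_I$. We call $m_1,\dots,m_k$ its \emph{sizes}. The trivial subgroup is the block subgroup with $k=0$.
\end{defn}

We are concerned with two families.
\begin{enumerate}
\item $G_n=\Aut(F_n)$, with products given by $F_a*F_b=F_{a+b}$. We put $\bG_n=\Out(F_n)$ and $H=H_1(F_n,\Z)$.
\item $G_n=\Gamma_{n,1}$, with products given by boundary connected sum. We let $\bG_n=\Gamma_n$ be the mapping class group of the closed oriented surface $\Sigma_n$, and put $H=H_1(\Sigma_n,\Z)$.
\end{enumerate}
Whenever $\bG_n$ appears we assume $n\ge2$, and we regard $\bG_n$-modules as $G_n$-modules through the surjection $G_n\to\bG_n$.

In both families, block subgroups with the same sizes are conjugate. For $\Aut(F_n)$ one permutes the free generators. For $\Gamma_{n,1}$ one uses the change of coordinates principle \cite[\S1.3]{FM}. We write $G_N^k$ for a block subgroup with $k$ factors of size $N$.

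\subsection{Splitting complexes}

Let $U$ and $T$ be disjoint subsets of $\{1,\dots,n-1\}$. Define a chain complex $K_n(U,T)$ of $G_n$-modules by
\[
K_n(U,T)_r=\bigoplus_{I\subseteq T,\ |I|=r}\Z[G_n/G_{U\cup I}] .
\]
On the summand indexed by $I=\{i_1<\dots<i_r\}$, the differential is the alternating sum of the projections to the summands indexed by the sets $I\setminus\{i_l\}$. All terms are free abelian groups, and $K_n(\emptyset,\emptyset)$ is the trivial module $\Z$. We put
\[
K_n=K_n(\emptyset,\{1,\dots,n-1\}).
\]
This is the augmented chain complex, shifted up by one degree, of the \emph{splitting complex}. The latter is the semisimplicial set whose $p$-simplices are the cosets in $G_n/G_I$ with $|I|=p+1$.

\begin{defn}
A multiplicative family is \emph{spherical} if $H_i(K_n)=0$ for all $n\ge1$ and all $i<n-1$.
\end{defn}

\begin{thm}[\cite{Hep}, \cite{GKRW}]\label{thm:spherical}
The splitting complexes of $\Aut(F_n)$ and of $\Gamma_{n,1}$ are $(n-3)$-connected. In particular, both families are spherical.
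\end{thm}

In \cite{Hep} the splitting complex appears as the nerve of the poset of free product decompositions $F_n=A*B$. In \cite{GKRW} it is called the $E_1$-splitting complex, and the statement is the standard connectivity estimate.

\subsection{Connectivity}

All chain complexes in this paper are bounded below, and a module is a complex in degree zero. Let $X$ be a complex of modules over a group $A$. Choose a free resolution $P$ of $\Z$ over $\Z A$ and put $X_{hA}=P\otimes_{\Z A}X$. Its homology is $H_*(A,X)$. We define
\[
\nu(A,X)=\inf\{\,i \mid H_i(A,X)\ne0\,\}\in\Z\cup\{\infty\}.
\]
If $A\times B$ acts on $X$, then $X_{hA}$ is a complex of $B$-modules and $H_*(B,X_{hA})=H_*(A\times B,X)$. Tensor products are over $\Z$ unless stated otherwise, and they carry the diagonal action.

\begin{lem}\label{lem:product}
Let $X$ be a complex of $(A\times B)$-modules. Let $Y$ be a complex of $A$-modules whose terms are free abelian groups, with $B$ acting trivially. If $H_i(Y)=0$ for $i<t$, then
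\[
\nu(A\times B,\,Y\otimes X)\ge t+\nu(B,X).
\]
In particular, $\nu(A\times B,X)\ge\nu(B,X)$.
\end{lem}

\begin{proof}
Since $B$ acts trivially on $Y$, we have $(Y\otimes X)_{hB}\cong Y\otimes X_{hB}$. By the K\"unneth formula, this complex has no homology below degree $t+\nu(B,X)$. The spectral sequence
\[
H_p(A,H_q(Y\otimes X_{hB}))\Rightarrow H_{p+q}(A\times B,Y\otimes X)
\]
gives the inequality. For the last statement take $Y=\Z$.
\end{proof}

\section{The vanishing criterion}\label{sec:vanishing}

In this section $(G_n)$ is any spherical multiplicative family. We first build the trivial module out of complexes induced from subgroups with three factors. We can prescribe a position that the middle factor must cover.

\begin{prop}\label{prop:cut}
Let $1\le m\le n$ and let $X$ be a complex of $G_n$-modules. Then
\[
\nu(G_n,X)\ \ge\ \min\ \nu(G_a\times G_b\times G_c,\ K_b\otimes X).
\]
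The minimum is over all $a,b,c\ge0$ with $a+b+c=n$ and $a<m\le a+b$. The factors $G_a$ and $G_c$ act trivially on $K_b$.
\end{prop}

\begin{proof}
Write $\nu(U,T)=\nu(G_n,K_n(U,T)\otimes X)$, and let $j\in\{1,\dots,n-1\}$ lie outside $U\cup T$. The summands with $j\notin I$ form the subcomplex $K_n(U,T)$ of $K_n(U,T\cup\{j\})$. After changing the signs of some summands, the quotient is $K_n(U\cup\{j\},T)$ shifted up by one degree.

This short exact sequence consists of free abelian groups, so it stays exact after tensoring with $X$. We obtain exact sequences
\[
H_i\big(G_n,K_n(U\cup\{j\},T)\otimes X\big)\to H_i\big(G_n,K_n(U,T)\otimes X\big)\to H_i\big(G_n,K_n(U,T\cup\{j\})\otimes X\big).
\]
It follows that
\begin{equation}\label{eq:step}
\nu(U,T)\ \ge\ \min\{\nu(U\cup\{j\},T),\ \nu(U,T\cup\{j\})\}.
\end{equation}

Start from $\nu(\emptyset,\emptyset)=\nu(G_n,X)$. Apply \eqref{eq:step} for $j=m-1,m-2,\dots,1$ in turn, and stop along each branch as soon as an element has been added to $U$. Call that element $a$, and put $a=0$ on the branch where none is added. On each resulting branch do the same for $j=m,m+1,\dots,n-1$. Call the element added to $U$ in this second round $a+b$, and put $a+b=n$ if there is none.

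This bounds $\nu(G_n,X)$ below by the minimum of the numbers $\nu(U,T)$ with
\[
U=\{a,a+b\}\setminus\{0,n\},\qquad T=\{a+1,\dots,a+b-1\},\qquad 0\le a<m\le a+b\le n .
\]
For such a pair, $K_n(U,T)$ is induced from the complex $K_b$ of $(G_a\times G_b\times G_c)$-modules, where $c=n-a-b$. Shapiro's lemma completes the proof.
\end{proof}

Fix integers $1\le s\le N$. Define a function $f=f_{N,s}$ on the nonnegative integers by
\begin{equation}\label{eq:f}
f(n)=\max(0,\,s+n-N)\quad\text{for }0\le n\le N,\qquad f(n+N+1)=f(n)+s .
\end{equation}
This is the staircase function of \cite{Ma}. We have $f(0)=0$ and $f(N)=f(N+1)=s$. Hence $0\le f(n+1)-f(n)\le1$ for all $n$. For $s=1$ we get $f(n)=\lfloor (n+1)/(N+1)\rfloor$.

\begin{thm}\label{thm:staircase}
Let $X$ be a complex of $G_n$-modules and let $e\in\Z$. Suppose that
\begin{equation}\label{eq:hyp}
\nu(L,X)\ge e+f(m_1)+\dots+f(m_k)
\end{equation}
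for every block subgroup $L$ whose sizes $m_1,\dots,m_k$ are at most $N$. Then $\nu(G_n,X)\ge e+f(n)$.
\end{thm}

\begin{proof}
We use induction on $n$, for all $X$ and $e$ at once. If $n\le N$, the conclusion is \eqref{eq:hyp} for $L=G_n$.

Let $n>N$. We apply Proposition \ref{prop:cut} with $m=N+1$, so we fix a decomposition $n=a+b+c$ with $a\le N<a+b$. Consider the complex of $G_c$-modules
\[
X'=(K_b\otimes X)_{h(G_a\times G_b)} .
\]
It is enough to show that $\nu(G_c,X')\ge e+f(n)$.

Let $L$ be a block subgroup of $G_c$ with sizes $m_j\le N$. Then $G_a\times L$ is a block subgroup of $G_n$ with sizes at most $N$, and it acts trivially on $K_b$. The family is spherical, so Lemma \ref{lem:product} applies with $A=G_b$, $B=G_a\times L$, $Y=K_b$ and $t=b-1$. Together with \eqref{eq:hyp} it gives
\[
\nu(L,X')\ \ge\ b-1+\nu(G_a\times L,X)\ \ge\ \big(e+f(a)+b-1\big)+\sum_j f(m_j).
\]
Thus $X'$ satisfies the hypothesis of the theorem for $G_c$, with $e$ replaced by $e+f(a)+b-1$. Since $c<n$, the induction hypothesis yields
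\[
\nu(G_c,X')\ge e+f(a)+b-1+f(c).
\]

It remains to estimate the right hand side. By \eqref{eq:f} we have $f(a)\ge s+a-N$. Put $u=a+b-N-1\ge0$, so that $c=(n-N-1)-u$. The increments of $f$ are at most one, and therefore
\[
f(c)\ge f(n-N-1)-u=f(n)-s-u .
\]
Adding these inequalities, we find
\[
f(a)+b-1+f(c)\ \ge\ (s+a-N)+(b-1)+f(n)-s-u\ =\ f(n). \qedhere
\]
\end{proof}

When $s=1$, only the blocks of size exactly $N$ matter. We give the resulting hypothesis a name.

\begin{defn}\label{def:defect}
Let $N\ge1$ and $d\ge0$. A $G_n$-module $M$ has \emph{$N$-defect at most $d$} if, for every $k$ and every block subgroup $G_N^k$ of $G_n$, we have $H_i(G_N^k,M)=0$ for $i<k-d$.
\end{defn}

\begin{cor}\label{cor:open}
If $M$ has $N$-defect at most $d$, then $H_i(G_n,M)=0$ for $i<\range-d$.
\end{cor}

\begin{proof}
Let $L$ be a block subgroup with sizes at most $N$, and suppose that exactly $k$ of them equal $N$. Then $G_N^k$ is a direct factor of $L$, so Lemma \ref{lem:product} gives $\nu(L,M)\ge k-d$. This is \eqref{eq:hyp} for $s=1$ and $e=-d$.
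\end{proof}

\section{Closed surfaces and outer automorphisms}\label{sec:closed}

From now on $G_n$ is $\Aut(F_n)$ or $\Gamma_{n,1}$. The kernel of $G_n\to\bG_n$ is built from groups whose homology involves only $\Z$ and $H$. We begin by measuring the effect of $H$ on the defect.

\begin{lem}\label{lem:twist}
If $M$ has $N$-defect at most $d$, then $H\otimes M$ has $N$-defect at most $d+1$.
\end{lem}

\begin{proof}
Let $L=G_N^k$ be a block subgroup. As an $L$-module,
\[
H=H^{(0)}\oplus H^{(1)}\oplus\dots\oplus H^{(k)} .
\]
For $j\ge1$, the summand $H^{(j)}$ is spanned by the generators or the handles in the $j$-th block, and $H^{(0)}$ is spanned by the remaining ones.

The group $L$ acts trivially on $H^{(0)}$, so $\nu(L,H^{(0)}\otimes M)\ge k-d$. For $j\ge1$, write $L=A\times B$, where $A$ is the $j$-th factor. The block subgroup $B=G_N^{k-1}$ acts trivially on $H^{(j)}$. By Lemma \ref{lem:product},
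\[
\nu(L,H^{(j)}\otimes M)\ge\nu(B,M)\ge k-1-d. \qedhere
\]
\end{proof}

Fix $n$ and $N$. Call a quotient $Q$ of $G_n$ \emph{good} if, for every $d\ge0$ and every $Q$-module $M$ of $N$-defect at most $d$,
\[
H_i(Q,M)=0\quad\text{for } i<\range-d .
\]
Corollary \ref{cor:open} says that $G_n$ is good.

\begin{prop}\label{prop:descent}
Let $Q$ be a good quotient of $G_n$, and let $1\to\Pi\to Q\to Q'\to1$ be an exact sequence. Suppose that each $H_q(\Pi,\Z)$ is isomorphic, as a $G_n$-module, to $0$, to the trivial module $\Z$, or to $H$. Then $Q'$ is good.
\end{prop}

\begin{proof}
Put $r=\range$. We prove the following statement by induction on $i$: for all $d\ge0$ with $i<r-d$, and all $Q'$-modules $M$ of $N$-defect at most $d$, we have $H_i(Q',M)=0$. It is trivial for $i<0$.

The group $\Pi$ acts trivially on $M$, and its integral homology is free abelian. The Lyndon--Hochschild--Serre spectral sequence therefore has the form
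\[
E^2_{p,q}=H_p\big(Q',H_q(\Pi,\Z)\otimes M\big)\ \Rightarrow\ H_{p+q}(Q,M).
\]
By Lemma \ref{lem:twist}, every module $H_q(\Pi,\Z)\otimes M$ has $N$-defect at most $d+1$. If $p\le i-2$, then $p<r-(d+1)$, so $E^2_{p,q}=0$ for all $q$ by the induction hypothesis.

All differentials leaving $E_{i,0}$ land in columns $p\le i-2$, and no differential enters $E_{i,0}$. Hence $H_i(Q',M)=E^2_{i,0}=E^\infty_{i,0}$ is a quotient of $H_i(Q,M)$. The latter group is zero because $Q$ is good.
\end{proof}

We can now prove our main result.

\begin{thm}\label{thm:closed}
Let $G$ be one of the groups $\Aut(F_n)$, $\Out(F_n)$, $\Gamma_{n,1}$ or $\Gamma_n$. If a $G$-module $M$ has $N$-defect at most $d$, then
\[
H_i(G,M)=0\quad\text{for } i<\range-d .
\]
\end{thm}

\begin{proof}
For $\Aut(F_n)$ and $\Gamma_{n,1}$, combine Theorem \ref{thm:spherical} with Corollary \ref{cor:open}.

For $\Out(F_n)$, apply Proposition \ref{prop:descent} to
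\[
1\to F_n\to\Aut(F_n)\to\Out(F_n)\to1 .
\]
The homology of the kernel is $\Z$ in degree $0$ and $H$ in degree $1$.

For $\Gamma_n$, let $\Gamma_n^1$ be the mapping class group of $\Sigma_n$ with one marked point. Capping the boundary and then forgetting the point gives exact sequences \cite[Chapters 3 and 4]{FM}
\[
1\to\Z\to\Gamma_{n,1}\to\Gamma_n^1\to1,
\qquad
1\to\pi_1(\Sigma_n)\to\Gamma_n^1\to\Gamma_n\to1 .
\]
The first extension is central, so its kernel has trivial modules $\Z,\Z$ as homology. The homology of $\pi_1(\Sigma_n)$ is $\Z,H,\Z$, and the action in degree $2$ is trivial because mapping classes preserve orientation. Two applications of Proposition \ref{prop:descent} show that $\Gamma_n$ is good.
\end{proof}

\section{Tensor powers}\label{sec:tensor}

\subsection{Multiplicative systems}

Let $R$ be a commutative ring. In this section, tensor powers are taken over $R$.

\begin{defn}
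A \emph{multiplicative system} is a flat $R$-module $V$ together with an $R$-linear action of $G_n$ on $V^{\otimes n}$ for each $n$. We require that $G_a\times G_b$ acts on $V^{\otimes(a+b)}=V^{\otimes a}\otimes_RV^{\otimes b}$ through the tensor product of the two actions.
\end{defn}

For the family of braid groups over a field, this definition gives exactly the braided vector spaces. The next theorem is thus the analogue that Ellenberg and Shusterman ask for.

\begin{thm}\label{thm:tensor}
Let $V$ be a multiplicative system for $\Aut(F_n)$ or for $\Gamma_{n,1}$.
\begin{enumerate}
\item If $H_0(G_N,V^{\otimes N})=0$ for some $N\ge1$, then
\[
H_i(G_n,V^{\otimes n})=0\quad\text{for } i<\range .
\]
In the same range, $H_i(\bG_n,M)=0$ for every $\bG_n$-module $M$ that is a direct summand of $V^{\otimes n}$ as a $G_n$-module.
\item Let $1\le s\le N$, and suppose that $H_i(G_m,V^{\otimes m})=0$ whenever $1\le m\le N$ and $i<s+m-N$. Then $H_i(G_n,V^{\otimes n})=0$ for $i<f_{N,s}(n)$.
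\end{enumerate}
\end{thm}

\begin{proof}
Let $L$ be a block subgroup with sizes $m_1,\dots,m_k$. The complex $(V^{\otimes n})_{hL}$ is homotopy equivalent to the tensor product over $R$ of the complexes $(V^{\otimes m_j})_{hG_{m_j}}$ and of the flat module $V^{\otimes(n-\sum m_j)}$. These complexes are bounded below and consist of flat $R$-modules. The K\"unneth spectral sequence gives
\[
\nu(L,V^{\otimes n})\ \ge\ \sum_j\nu(G_{m_j},V^{\otimes m_j}).
\]
Part (2) now follows from Theorem \ref{thm:staircase} with $e=0$.

Under the hypothesis of (1), the same inequality shows that $V^{\otimes n}$ has $N$-defect $0$. So does every direct summand, and Theorem \ref{thm:closed} applies.
\end{proof}

For braid groups, Ma deduces from the analogue of (2) that finite computations approximate the optimal slope of vanishing \cite{Ma}. His argument carries over.

\begin{cor}
Put $\sigma=\liminf_n \nu(G_n,V^{\otimes n})/n$. Then $\min(\sigma,1)$ is the supremum of $s/(N+1)$ over all pairs $(N,s)$ that satisfy the hypothesis of Theorem \ref{thm:tensor}(2). Here the empty supremum is $0$.
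\end{cor}

\begin{proof}
Each such pair has $s/(N+1)\le\min(\sigma,1)$ by the theorem. Conversely, let $0<\theta<\min(\sigma,1)$. There is a constant $C\ge0$ with $\nu(G_m,V^{\otimes m})\ge\theta m-C$ for all $m$. For large $N$ put $s=\lfloor\theta N-C\rfloor$. Then $1\le s\le N$, and $\theta m-C\ge s+m-N$ for $m\le N$. So $(N,s)$ satisfies the hypothesis, and $s/(N+1)$ tends to $\theta$.
\end{proof}

\subsection{Examples}

\subsubsection{Congruence subgroups of $\Aut(F_n)$}\label{ex:det}
Let $Q$ be a finite group and suppose that $2$ is invertible in $R$. Let $\det$ denote the determinant of the action on $H$. The modules
\[
V^{\otimes n}=R[\Hom(F_n,Q)]\otimes\det
\]
form a multiplicative system for $\Aut(F_n)$.

Put $N=\lfloor\log_2|Q|\rfloor+1$, let $x_1,\dots,x_N$ be a basis of $F_N$, and let $\pi\colon F_N\to Q$ be a homomorphism. The subgroups $\langle\pi(x_1),\dots,\pi(x_j)\rangle$ cannot grow at each of the $N$ steps. Hence $\pi(x_j)=\pi(w)$ for some $j$ and some word $w$ in $x_1,\dots,x_{j-1}$. Consider the automorphism that sends $x_j$ to $wx_j^{-1}w$ and fixes the other generators. It stabilizes $\pi$ and has determinant $-1$. It follows that $H_0(G_N,V^{\otimes N})=0$.

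Now let $A\subseteq\Aut(F_n)$ be the stabilizer of any homomorphism $F_n\to Q$, and let $A^+$ be the kernel of $\det$ on $A$. Theorem \ref{thm:tensor} and Shapiro's lemma give $H_i(A,R\otimes\det)=0$ for $i<\range$. So $H_i(A^+,R)\to H_i(A,R)$ is an isomorphism in this range.

If $|Q|$ is also invertible in $R$, then the part of $V^{\otimes n}$ invariant under conjugation by $Q$ is a direct summand on which $\Out(F_n)$ acts. The same conclusion then holds for the stabilizer in $\Out(F_n)$ of a conjugacy class of homomorphisms.

\subsubsection{Weil representations}
Let $p\ge5$ be a prime and let $W_n$ be the complex Weil representation of $\Sp_{2n}(\F_p)$ attached to a fixed additive character \cite{Ger}. It has dimension $p^n$, and its restriction to $\Sp_{2a}(\F_p)\times\Sp_{2b}(\F_p)$ is $W_a\otimes W_b$. The $W_n$ thus form a multiplicative system for $\Gamma_{n,1}$, and the action factors through $\Gamma_n$.

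The representation $W_1$ is the sum of two irreducible representations of dimensions $(p\pm1)/2$, so it has no coinvariants. Therefore $W_n$ has $1$-defect $0$. Lemma \ref{lem:twist} and Theorem \ref{thm:closed} give
\[
H_i(\Gamma_n,H^{\otimes d}\otimes W_n)=0\quad\text{for } i<\left\lfloor\frac{n+1}{2}\right\rfloor-d,
\]
with a range that does not depend on $p$.

\section{Subgroups of finite index}\label{sec:finite}

In this section $G$ is any of the four groups in Theorem \ref{thm:closed}. For a finite dimensional module, the defect can be bounded without computing any homology.

\begin{thm}\label{thm:factors}
Let $M$ be a finite dimensional representation of $G$ over a field $F$. Let $r,N\ge1$ with $rN\le n$, and suppose that the restriction of $M$ to $G_N^r$ has no trivial composition factor. Then
\[
H_i(G,M)=0\quad\text{for } i\le\range-r .
\]
\end{thm}

\begin{proof}
We first reduce to an algebraically closed field. The annihilator of a nontrivial simple $F[G_N^r]$-module of finite dimension is a maximal ideal different from the augmentation ideal. So some element of the group algebra acts as $0$ on that module and as $1$ on the trivial module. It follows that extension of scalars creates no trivial composition factor. It also commutes with homology, so we may assume that $F$ is algebraically closed.

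Let $L=G_N^k$ be a block subgroup. Every composition factor of $M|_L$ is an outer tensor product $S_1\otimes_F\dots\otimes_F S_k$ of simple $G_N$-modules. All block subgroups $G_N^r$ are conjugate, so at most $r-1$ of the $S_j$ are trivial. A nontrivial simple module has no coinvariants. By the K\"unneth formula, the homology of $L$ with coefficients in this composition factor vanishes below degree $k-(r-1)$.

Long exact sequences give the same bound for $M$. Thus $M$ has $N$-defect at most $r-1$, and Theorem \ref{thm:closed} applies.
\end{proof}

\begin{rem}\label{rem:subquotient}
Let $V$ be a finite dimensional multiplicative system over a field, and suppose that $V^{\otimes N}$ has no trivial composition factor. For semisimple $V^{\otimes N}$ this just says that $H_0(G_N,V^{\otimes N})=0$. Taking $r=1$ above, we see that the second statement of Theorem \ref{thm:tensor}(1) then holds for every \emph{subquotient} of $V^{\otimes n}$ on which $\bG_n$ acts. This includes the invariants and the coinvariants of the kernel of $G_n\to\bG_n$.
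\end{rem}

\begin{thm}\label{thm:finiteindex}
Let $\Lambda$ be a normal subgroup of finite index in $G$. Let $M$ be an irreducible complex representation of $G/\Lambda$ that occurs in $H_i(\Lambda,\C)$. For every $N\ge1$ such that
\[
r=\range-i
\]
is positive, $M$ contains a nonzero vector fixed by $G_N^r$.
\end{thm}

\begin{proof}
Since $r>0$ we have $N\le n$, and so $rN\le (n+1)N/(N+1)\le n$. The group $G/\Lambda$ is finite, hence
\[
H_i(G,M^*)\cong\big(H_i(\Lambda,\C)\otimes_\C M^*\big)_{G/\Lambda}\ne0 .
\]
By Theorem \ref{thm:factors}, the restriction of $M^*$ to $G_N^r$ has a trivial composition factor. This restriction is semisimple, so $M$ has a nonzero fixed vector.
\end{proof}

We state the case $i=1$ for closed surfaces separately. It bears on Ivanov's question \cite{Iv06} whether $H_1(\Lambda,\C)$ vanishes in genus at least three. Ershov and He \cite{EH} proved vanishing for subgroups that contain a suitable term of the lower central series of the Torelli group. The statement below is weaker than vanishing, but it puts no condition on $\Lambda$.

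\begin{cor}
Let $n\ge3$ and let $\Lambda$ be a normal subgroup of finite index in $\Gamma_n$. Then $H_1(\Lambda,\C)$ is generated, as a representation of $\Gamma_n$, by the vectors fixed by the mapping class group of a subsurface of genus $\lfloor(n-1)/2\rfloor$ with one boundary component.
\end{cor}

\begin{proof}
Take $N=\lfloor(n-1)/2\rfloor$ and $i=1$ in Theorem \ref{thm:finiteindex}. Then $r\ge1$, so every irreducible summand of $H_1(\Lambda,\C)$ contains a nonzero vector fixed by $G_N$.
\end{proof}

\section{Remarks on the range}\label{sec:remarks}

The range in Theorem \ref{thm:tensor}(1) cannot be increased by a constant. Take $Q=1$ and $R=\F_3$ in \S\ref{ex:det}, so that $N=1$. For $n=2$ the theorem gives vanishing in degree $0$ only. The group $\GL_2(\Z)/\SL_2(\Z)$ acts by $-1$ on $H_1(\SL_2(\Z),\Z)=\Z/12$. Since $\Out(F_2)=\GL_2(\Z)$, we get
\[
H_1(\Out(F_2),\F_3\otimes\det)=\F_3,
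\]
and $H_1(\Aut(F_2),\F_3\otimes\det)$ surjects onto this group. We do not know whether the slope $1/(N+1)$ is attained as $n$ tends to infinity.

For $\bG_n$ we have treated only the staircase with $s=1$. In Proposition \ref{prop:descent}, a twist by $H$ costs one unit of defect, while a differential lowers the degree by at least two. For general $s$, the argument of Lemma \ref{lem:twist} costs $s$ units, so the same proof does not give the slope $s/(N+1)$ when $s$ is large.

Finally, small defect passes to direct summands, but we have no control over it for general quotients. Suppose that $V^{\otimes N}$ has no coinvariants and does have a trivial composition factor. Then Remark \ref{rem:subquotient} does not apply, and we do not know whether the largest quotient of $V^{\otimes n}$ on which $\bG_n$ acts has vanishing homology in a linear range.

\end{document}
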